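\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\title{Level correspondence of $K$-theoretic $I$-functions at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\sK}{\mathsf K}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb Z_{\ge 0}}
\newcommand{\CT}{\operatorname{CT}}
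\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\str}[2]{#1\langle #2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove a family of $q$-Pochhammer symbol identities from contour integrals with poles of arbitrary order at $0$ and $\infty$. With them we relate the $K$-theoretic $I$-functions of the Grassmannian $Gr(r,n)$ and its dual at every level $l\in\ZZ$. This extends the correspondence of Dong and Wen for $-r\le l\le n-r$. Outside that interval the two functions differ by insertions of Hall--Littlewood polynomials of rectangular shape. We show that the interval consists exactly of the levels at which finitely many insertions and $q$-exponential factors suffice. We also extend the correspondence to a Seiberg duality of $I$-functions for general targets, with arbitrary level and arbitrary descendants.
\end{abstract}

\tableofcontents

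\section{Introduction}

Quantum $K$-theory, founded by Givental \cite{Giv} and Lee \cite{Lee}, admits a twist by determinant line bundles, the level structure of Ruan and Zhang \cite{RZ}. In the dictionary with 3d $\mathcal N=2$ gauge theory \cite{JM,UY}, the level is a Chern--Simons term and the quasimap $I$-function is a vortex partition function. An $I$-function depends on a presentation of the target as a GIT quotient, and Seiberg duality asks how it changes with the presentation.

The basic case is $Gr(r,V)\cong Gr(n-r,V^*)$, where $\dim V=n$ and $0<r<n$. Dong and Wen \cite{DW} proved that the two $I$-functions, at levels $l$ and $-l$, agree for $-r<l<n-r$. They found correction terms for $l=-r$ and $l=n-r$. They left open the meaning of this interval and the form of the duality for a general target.

Givental and Yan \cite{GY} then identified the Lagrangian cones of the two level structures, and Yan \cite{Yan} did so for flag varieties; see also \cite{HMSZ}. This explains the equality inside the interval, where both series are the small $J$-function. It does not give a formula passing from one $I$-function to the other outside the interval. For the theory with $p$ additional antifundamental fields, Hwang, Yi and Yoshida \cite{HYY} had obtained a wall-crossing formula for vortex sums, and had treated some linear quivers. In our normalization their range is $p-r\le l\le n-r$. Yoshida \cite{Yo} identified the case $p=n$ with Kajihara's transformation \cite{Ka}, which Ohkawa and Shiraishi \cite{OS} derived from geometric wall-crossing. This range misses level $0$ when $p>r$ and is empty when $p>n$. In cohomology, where there is no level, Zhang \cite{Zh} proved Seiberg duality for quivers of type $A$.

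In this paper we remove the restriction on the level. Put $k=n-r$ and, for $d\in\ZZ$,
\[
(a;q)_d=\frac{\prod_{c\ge0}(1-q^ca)}{\prod_{c\ge d}(1-q^ca)},\qquad \gamma_d(x)=x^dq^{d(d-1)/2}.
\]
Let $X=\sum n_\chi\chi$ be an integer combination of Laurent monomials, with $q$ counted among the variables. We write
\[
\psi^cX=\sum n_\chi\chi^c,\qquad X^\vee=\psi^{-1}X,\qquad \det X=\prod\chi^{n_\chi},\qquad \Omega[Xw]=\prod(1-\chi w)^{-n_\chi}=\sum_{c\ge0}h_c[X]w^c .
\]
Symmetric functions are evaluated on $X$ by sending the $c$-th power sum to $\psi^cX$.

Let $T=(\mathbb C^*)^n$ act on $V=\Lambda_1+\dots+\Lambda_n$. A \emph{descendant} is a polynomial $f$ in the symbols $\psi^c\cS$ ($c\ne0$) and $(\det\cS)^{\pm1}$, with coefficients in $\mathbb Q(q)[\Lambda_1^{\pm1},\dots,\Lambda_n^{\pm1}]$. Its value at $\cS=X$ is $f(X)$. Let $L_i$ and $\tilde L_j$ be the Chern roots of the tautological bundles of $Gr(r,V)$ and $Gr(k,V^*)$. The two $I$-functions with descendant $f$ are
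\begin{align}
\cI^l[f]&=\sum_{\vec d\in\NN^r}Q^{|\vec d|}\prod_{i\ne j}(qL_i/L_j;q)_{d_i-d_j}\prod_{i=1}^r\frac{\gamma_{d_i}(L_i)^l}{\prod_{c=1}^n(qL_i/\Lambda_c;q)_{d_i}}\;f\Big(\sum_iq^{d_i}L_i\Big),\label{I}\\
\tI^l[f]&=\sum_{\vec e\in\NN^k}Q^{|\vec e|}\prod_{i\ne j}(q\tilde L_i/\tilde L_j;q)_{e_i-e_j}\prod_{j=1}^k\frac{\gamma_{e_j}(q\tilde L_j)^{-l}}{\prod_{c=1}^n(q\tilde L_j\Lambda_c;q)_{e_j}}\;f\Big(V-\sum_jq^{-e_j}\tilde L_j^{-1}\Big).\label{It}
\end{align}
A subscript $d$ denotes the coefficient of $Q^d$, and we omit $[f]$ when $f=1$. Thus $\cI^l$ and $\tI^l$ are the series $I_T^{Gr(r,n),E_r,l}$ and $I_T^{Gr(n-r,n),E_{n-r}^\vee,-l}$ of \cite{DW}.

The descendants we need are the modified Hall--Littlewood polynomials of rectangular shape,
\[
H_{m,s}(X;t)=\sum_{\lambda}K_{\lambda,(m^s)}(t)\,s_\lambda[X]\qquad(m,s\ge0),
\]
where $K_{\lambda\mu}(t)$ is the Kostka--Foulkes polynomial. In particular $H_{0,s}=1$. For $m<0$ we set $H_{m,s}=\delta_{s,0}$.

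\begin{Theorem}[Level correspondence at every level]\label{main}
Put $\cQ=V-\cS$ and $\cX=\cS+q^{-1}\cQ$. Reading $\cS$ and $\cQ$ as the tautological sub- and quotient bundle of $Gr(r,n)$, define the classes
\[
C_s(d)=\frac{(-1)^{ks}(\det\cQ)^s}{(q;q)_s\,q^{s(d-s+k)}},\qquad D_s(d)=\frac{(-1)^{rs}(\det\cS)^{-s}}{(q;q)_s\,q^{s(d-s)}}.
\]
The following identities hold in $K_T(Gr(r,n))\otimes_{R(T)}\mathbb Q(q,\Lambda_1,\dots,\Lambda_n)$, and also in the non-equivariant limit.
\begin{itemize}
\item If $-r<l<n-r$, then $\cI^l_d=\tI^l_d$.
\item If $l=n-r+m$ with $m\ge0$, then
\begin{align}
\cI^l_d&=\sum_{s=0}^dC_s(d)\;\tI^l_{d-s}\big[H_{m,s}(\cX;q)\big],\label{m1}\\
\tI^l_d&=\sum_{s=0}^d(-1)^sq^{-\binom s2}C_s(d)\;\cI^l_{d-s}\big[H_{m,s}(\cX;q^{-1})\big].\label{m2}
\end{align}
\item If $l=-r-m$ with $m\ge0$, then
\begin{align}
\tI^l_d&=\sum_{s=0}^dD_s(d)\;\cI^l_{d-s}\big[H_{m,s}(\cX^\vee;q)\big],\label{m3}\\
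\cI^l_d&=\sum_{s=0}^d(-1)^sq^{-\binom s2}D_s(d)\;\tI^l_{d-s}\big[H_{m,s}(\cX^\vee;q^{-1})\big].\label{m4}
\end{align}
\end{itemize}
\end{Theorem}

The theorem of Dong and Wen consists of the first item and the case $m=0$ of \eqref{m1} and \eqref{m3}.

It is natural to hope for a simpler formula. Consider the twist by level one in the determinant representation,
\[
\Gamma\Big(\sum_dF_dQ^d\Big)=\sum_d\gamma_d(\det\cS)F_dQ^d .
\]
At the two ends of the interval, $\Gamma\cI^l$ and $\Gamma\tI^l$ differ by a $q$-exponential $(cQ;q)_\infty=\sum_s\gamma_s(-cQ)/(q;q)_s$. Our second result shows that no relation of this kind survives outside the interval. Let $\FF$ be any field containing $\mathbb Q(q,\Lambda_1,\dots,\Lambda_n)$. Let $\mathcal E$ be the ring of finite sums of nonzero series $h\in\FF((Q))$ with $h(qQ)/h(Q)\in\FF(Q)$. It contains $\FF(Q)$ and all $(cQ;q)_\infty^{\pm1}$.

\begin{Theorem}[Optimality of the interval]\label{sharp}
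Restrict to any one $T$-fixed point. Let $\mathcal M$ and $\widetilde{\mathcal M}$ be the $\mathcal E$-submodules of $\FF((Q))$ spanned by the series $\Gamma\cI^l[f]$ and by the series $\Gamma\tI^l[f]$ respectively, where $f$ runs over all descendants. Then
\[
\mathcal M\cap\widetilde{\mathcal M}\ne0\quad\Longleftrightarrow\quad -r\le l\le n-r .
\]
\end{Theorem}

The insertion of $\det\cS$ acts as a multiple of the shift $Q\mapsto qQ$. So the theorem also rules out relations by $q$-difference operators of finite order over $\mathcal E$. It is consistent with the physical prediction that the dual gauge group no longer has rank $n-r$ outside the interval \cite{BCC}.

Now consider a general target. Let $G_0$ be a connected reductive group and $T$ any torus. Let $U,V,W$ be representations of $G_0\times T$ with $\dim V=n$ and $\dim W=p$, and let $R_0$ be a virtual representation. With $\cS=\mathbb C^r$ and $\cQ=\mathbb C^k$, we take two triples of gauge group, matter and level:
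\begin{equation}\label{data}
\begin{aligned}
G&=G_0\times\GL(\cS),\qquad R=R_0+l\cS,\\
Z&=U+\Hom(W,\cS)+\Hom(\cS,V);\\[4pt]
\tilde G&=G_0\times\GL(\cQ),\qquad \tilde R=R_0+lV-l\cQ,\\
\tilde Z&=U+\Hom(W,V)+\Hom(V,\cQ)-\Hom(W,\cQ).
\end{aligned}
\end{equation}
The negative summand stands for the equation that $W\to V\to\cQ$ vanishes. We use stability conditions under which $\cS\to V$ is injective and $V\to\cQ$ is surjective. Dividing by the general linear factor gives in both cases the total space of $U\oplus\Hom(W,\cS)$ over $Gr(r,V)$, and the target is its quotient by $G_0$. For quiver varieties this is mutation at a node without loops.

Let $\cI[f]$ and $\tI[f]$ be the two $I$-functions, given by the hypergeometric series of Definition \ref{def}. Descendants now have coefficients in $R(G_0\times T)\otimes\mathbb Q(q)$. Descendants and curve classes are matched by $\cS=V-\cQ$, and $Q$ is the Novikov variable that records the degree of $\det\cS$.

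\begin{Theorem}[Seiberg duality at every level]\label{general}
For every $l\in\ZZ$, every $p\ge0$ and every descendant $f$,
\[
\cI[\sK_0f]=\tI[\sK_\infty f],
\]
where $\sK_0$ and $\sK_\infty$ are the explicit invertible operators \eqref{K0} and \eqref{Kinf}. With $\cX=\cS+q^{-1}\cQ-W$, their values at $f=1$ are
\begin{equation}\label{K1}
\begin{aligned}
\sK_01&=\sum_{s\ge0}\frac{Q^s}{(q;q)_s}\Big(\frac{(-1)^{r+p}\det W}{\det\cS}\Big)^sH_{p-r-l,\,s}(\cX^\vee;q),\\
\sK_\infty1&=\sum_{s\ge0}\frac{Q^s}{(q;q)_s}\Big(\frac{\det\cQ}{(-q)^{k}}\Big)^sH_{l-k,\,s}(\cX;q).
\end{aligned}
\end{equation}
\end{Theorem}

Theorems \ref{main} and \ref{general} come from one $q$-Pochhammer symbol identity. Let $I\sqcup J=\{1,\dots,n\}$ with $|I|=r$, and write $x_{ij}=x_i/x_j$. To $\vec d\in\NN^I$ and $\vec e\in\NN^J$ attach the sets
\[
\str x{\vec d}=\{q^cx_i: i\in I,\ 0\le c<d_i\},\qquad \str x{-\vec e}=\{q^{-c}x_j: j\in J,\ 1\le c\le e_j\}
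\]
and the rational functions
\begin{align*}
A_{\vec d}&=\prod_{i,j\in I}\frac1{(q^{d_i-d_j+1}x_{ij};q)_{d_j}}\prod_{i\in I,\,j\in J}\frac1{(qx_{ij};q)_{d_i}},&
\phi^0_{\vec d}(w)&=\prod_{j=1}^n\frac1{1-qw/x_j}\prod_{i\in I}\frac{1-q^{1-d_i}w/x_i}{1-q^{d_i}x_i/w},\\
B_{\vec e}&=\prod_{i,j\in J}\frac1{(q^{e_i-e_j+1}x_{ji};q)_{e_j}}\prod_{i\in I,\,j\in J}\frac1{(qx_{ij};q)_{e_j}},&
\phi^\infty_{\vec e}(w)&=\prod_{j=1}^n\frac1{1-x_j/w}\prod_{j\in J}\frac{1-q^{-e_j}x_j/w}{1-q^{1+e_j}w/x_j}.
\end{align*}
Let $F(w_1,\dots,w_s)$ be a Laurent polynomial times a power series in the $w_a$, or in the $w_a^{-1}$. We put
\[
\CT_s(F)=\text{constant term of }\ F\prod_{1\le a<b\le s}\frac{1-w_a/w_b}{1-qw_a/w_b},
\]
where the product is expanded in powers of $w_a/w_b$, $a<b$. Only the finitely many monomials of $F$ of total degree zero contribute, each with a polynomial in $q$.

\begin{Proposition}\label{key}
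For every symmetric Laurent polynomial $P$ in $d$ variables,
\begin{multline*}
\sum_{|\vec d|+s=d}\frac{A_{\vec d}}{(q;q)_s}\CT_s\Big(P(\str x{\vec d},w_1,\dots,w_s)\prod_{a=1}^s\phi^0_{\vec d}(w_a)\Big)\\
=\sum_{|\vec e|+s=d}\frac{B_{\vec e}}{(q;q)_s}\CT_s\Big(P(\str x{-\vec e},w_1,\dots,w_s)\prod_{a=1}^s\phi^\infty_{\vec e}(w_a)\Big),
\end{multline*}
where $\phi^0_{\vec d}$ is expanded at $w=0$ and $\phi^\infty_{\vec e}$ at $w=\infty$.
\end{Proposition}

As in \cite{HYY,DW}, the proof evaluates one contour integral in two ways. We write the integral with the ordered kernel of Hall--Littlewood theory \cite{Mac,Jing}, so that the residues can be taken by a plain induction. Moving a simple pole at $0$ or $\infty$ to a generic point is a device of \cite{GL,DW}. We split a pole of any order into simple ones and then sum their contributions exactly. Relations between rectangular Hall--Littlewood polynomials and multiple $q$-hypergeometric sums go back to Milne; see \cite{BW} and its references. The proof of Theorem \ref{sharp} uses the determinantal form of $\Gamma\cI^l$, which appears in Kimura--Li--Yan \cite{KLY}, and the classical notion of slope of a $q$-difference module \cite{Sau}.

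Subsection \ref{sec:proof} contains the proof of Proposition \ref{key}, and subsection \ref{sec:ex} illustrates it in degrees one and two. In subsection \ref{sec:beyond} we turn it into an identity of generating series. Subsection \ref{sec:def} fixes the definition of the $I$-functions. The three theorems are proved in subsections \ref{sec:gr}, \ref{sec:sharp} and \ref{sec:gen}.

\section{The $q$-Pochhammer symbol identities}

\subsection{Proof of the identities}\label{sec:proof}

In this subsection $q$ is a complex number with $0<|q|<1$. For $\rho>0$ put
\[
E_{d,\rho}(F)=\frac1{(q;q)_d}\oint_{|w_1|=\dots=|w_d|=\rho}F\prod_{a<b}\frac{1-w_a/w_b}{1-qw_a/w_b}\prod_{a=1}^d\frac{dw_a}{2\pi\sqrt{-1}\,w_a}.
\]
Call $u=(u_1,\dots,u_t)\in(\mathbb C^*)^t$ \emph{generic} if $u_i/u_j\notin q^\ZZ$ for $i\ne j$. Given $\vec d\in\NN^t$, write $v_i=q^{d_i}u_i$ and
\[
\Pi_u=\prod_a\prod_{i=1}^t(1-u_i/w_a),\qquad
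N_{\vec d}(u)=\prod_{w\in\str u{\vec d}}\ \prod_{i=1}^t(1-v_i/w)=\prod_{i,j=1}^t(q^{d_i-d_j+1}u_i/u_j;q)_{d_j}.
\]
In $\Pi_u$ the index $a$ runs over the integration variables. We begin with the case in which the origin is not a pole.

\begin{Lemma}\label{strings}
Let $u=(u_1,\dots,u_t)$ be generic, with $t\ge1$ and $|u_i|<\rho$. Let $F$ be symmetric, and let $(w_1\cdots w_d)^{t-1}F$ be holomorphic near the closed polydisc of radius $\rho$. Then
\[
E_{d,\rho}(F/\Pi_u)=\sum_{|\vec d|=d}\frac{F(\str u{\vec d})}{N_{\vec d}(u)}.
\]
\end{Lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Integrate first in $w_1$. The poles $w_1=w_b/q$ lie outside the circle, and by hypothesis the origin is not a pole. So only the simple poles $w_1=u_i$ contribute. Let $u^{(i)}$ be $u$ with $u_i$ replaced by $qu_i$. At $w_1=u_i$, the factor $\prod_{b>1}\frac{1-u_i/w_b}{1-qu_i/w_b}$ changes $1/\Pi_u$ into $1/\Pi_{u^{(i)}}$ in the remaining variables. Hence
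\[
E_{d,\rho}(F/\Pi_u)=\frac1{1-q^d}\sum_{i=1}^t\frac{E_{d-1,\rho}\big(F(u_i,\cdot)/\Pi_{u^{(i)}}\big)}{\prod_{j\ne i}(1-u_j/u_i)}.
\]
If $d_i\ge1$, let $\vec d^{\,(i)}$ be $\vec d$ with $d_i$ lowered by one. The pairs $(u,\vec d)$ and $(u^{(i)},\vec d^{\,(i)})$ have the same $v_1,\dots,v_t$, and $\str u{\vec d}=\{u_i\}\sqcup\str{u^{(i)}}{\vec d^{\,(i)}}$. Therefore
\[
N_{\vec d}(u)=N_{\vec d^{\,(i)}}(u^{(i)})\prod_{j}(1-v_j/u_i).
\]
By induction, $F(\str u{\vec d})/N_{\vec d}(u)$ occurs with the coefficient
\[
\frac1{1-q^d}\sum_{i=1}^t\frac{\prod_j(1-v_j/u_i)}{\prod_{j\ne i}(1-u_j/u_i)}.
\]
Here the terms with $d_i=0$ may be included because they vanish. The $i$-th term of the sum is the residue at $u_i$ of the form $\prod_j\frac{1-v_j/w}{1-u_j/w}\frac{dw}w$. Its other residues are $q^d$ at $0$ and $-1$ at $\infty$. So the sum is $1-q^d$ and the coefficient is $1$.
\end{proof}

Next we allow a pole of any order at the origin.

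\begin{Lemma}\label{origin}
Let $u$ be as in Lemma \ref{strings}. Let $F$ be symmetric, and suppose that $(w_1\cdots w_d)^{M-1}F$ is holomorphic near the closed polydisc of radius $\rho$ for some $M\ge1$. Then
\[
E_{d,\rho}(F/\Pi_u)=\sum_{|\vec d|+s=d}\frac{\CT_s(F_{\vec d})}{N_{\vec d}(u)\,(q;q)_s},
\]
where
\[
F_{\vec d}(w_1,\dots,w_s)=F(\str u{\vec d},w_1,\dots,w_s)\prod_{a=1}^s\prod_{i=1}^t\frac{1-qw_a/v_i}{(1-qw_a/u_i)(1-v_i/w_a)}
\]
is expanded at the origin.
\end{Lemma}

\begin{proof}
Choose $0<\rho'<\min_i|q^du_i|$. Choose $\epsilon=(\epsilon_1,\dots,\epsilon_M)$ with $|\epsilon_j|<\rho'$ such that $(u,\epsilon)$ is generic. Lemma \ref{strings} applies to $(u,\epsilon)$ and gives
\begin{equation}\label{split}
E_{d,\rho}\Big(\frac F{\Pi_u\Pi_\epsilon}\Big)=\sum_{|\vec d|+|\vec c|=d}\frac{F(\str u{\vec d},\str\epsilon{\vec c})}{N_{(\vec d,\vec c)}(u,\epsilon)}.
\end{equation}
By definition,
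\[
N_{(\vec d,\vec c)}(u,\epsilon)=N_{\vec d}(u)\,N_{\vec c}(\epsilon)\prod_{w\in\str\epsilon{\vec c}}\prod_i(1-v_i/w)\prod_{z\in\str u{\vec d}}\prod_j(1-q^{c_j}\epsilon_j/z).
\]
We rewrite the last factor with two telescoping products:
\[
\prod_j\frac{1-\epsilon_j/z}{1-q^{c_j}\epsilon_j/z}=\prod_{w\in\str\epsilon{\vec c}}\frac{1-w/z}{1-qw/z},\qquad
\prod_{z\in\str u{\vec d}}\frac{1-w/z}{1-qw/z}=\prod_i\frac{1-qw/v_i}{1-qw/u_i}.
\]
The summand in \eqref{split} becomes
\[
\frac1{N_{\vec d}(u)\prod_{z\in\str u{\vec d}}\prod_j(1-\epsilon_j/z)}\cdot\frac{F_{\vec d}(\str\epsilon{\vec c})}{N_{\vec c}(\epsilon)}.
\]
By the choice of $\rho'$, the symmetric function $(w_1\cdots w_s)^{M-1}F_{\vec d}$ is holomorphic near the closed polydisc of radius $\rho'$. So Lemma \ref{strings}, applied to $\epsilon$ and $\rho'$, performs the sum over $|\vec c|=s$:
\[
E_{d,\rho}\Big(\frac F{\Pi_u\Pi_\epsilon}\Big)=\sum_{|\vec d|+s=d}\frac{E_{s,\rho'}(F_{\vec d}/\Pi_\epsilon)}{N_{\vec d}(u)\prod_{z\in\str u{\vec d}}\prod_j(1-\epsilon_j/z)}.
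\]
Now let $\epsilon\to0$ with $\rho$ and $\rho'$ fixed. Then $\Pi_\epsilon\to1$ uniformly on all the contours. Finally $E_{s,\rho'}(F_{\vec d})=\CT_s(F_{\vec d})/(q;q)_s$, since the expansions defining $\CT_s$ converge absolutely on the torus of radius $\rho'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By linearity we may assume that $P$ has integer coefficients. Both sides are then rational functions of $q$ and $x$. So we may take $0<|q|<1$ and $x$ generic, with $|x_i|<1$ for $i\in I$ and $|x_j|>|q|$ for $j\in J$. Consider
\[
E=E_{d,1}\Bigg(\frac{P}{\prod_a\big(\prod_{i\in I}(1-x_i/w_a)\prod_{j\in J}(1-qw_a/x_j)\big)}\Bigg).
\]
Apply Lemma \ref{origin} with $u=(x_i)_{i\in I}$ and $F=P/\prod_a\prod_{j\in J}(1-qw_a/x_j)$. We have
\[
N_{\vec d}(u)\prod_{w\in\str u{\vec d}}\ \prod_{j\in J}(1-qw/x_j)=A_{\vec d}^{-1},
\]
and the factors involving each remaining variable multiply to $\phi^0_{\vec d}(w_a)$. Hence $E$ equals the left side.

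The substitution $w_a\mapsto w_{d+1-a}^{-1}$ preserves the kernel and the Haar measure, hence $E_{d,1}$. Make this substitution, and apply Lemma \ref{origin} with $u=(q/x_j)_{j\in J}$ and
\[
F=P(w_1^{-1},\dots,w_d^{-1})\Big/\prod_a\prod_{i\in I}(1-x_iw_a).
\]
The inverses of the elements of $\str u{\vec e}$ form the set $\str x{-\vec e}$. Moreover
\[
N_{\vec e}(u)\prod_{w\in\str u{\vec e}}\ \prod_{i\in I}(1-x_iw)=B_{\vec e}^{-1},
\]
and the factors involving each remaining variable multiply to $\phi^\infty_{\vec e}(w_a^{-1})$. The substitution $w_a\mapsto w_{s+1-a}^{-1}$ preserves $\CT_s$, so $E$ equals the right side.
\end{proof}

\subsection{Examples}\label{sec:ex}

\begin{Example}[$d=1$]
Take $P=w^l$ and put $X=\sum_{i\in I}x_i+q^{-1}\sum_{j\in J}x_j$. After multiplication by $1-q$, the proposition reads
\begin{multline*}
\sum_{i\in I}\frac{x_i^l}{\prod_{j\in I\setminus i}(1-x_{ji})\prod_{j\in J}(1-qx_{ij})}+\frac{(-1)^r}{\prod_{i\in I}x_i}\,h_{-l-r}[X^\vee]\\
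=\sum_{j\in J}\frac{(x_j/q)^l}{\prod_{i\in J\setminus j}(1-x_{ji})\prod_{i\in I}(1-qx_{ij})}+\frac{\prod_{j\in J}x_j}{(-q)^k}\,h_{l-k}[X].
\end{multline*}
This is the residue theorem in one variable. The two extra terms both vanish exactly when $-r<l<k$.
\end{Example}

\begin{Example}[$d=2$]
Take $n=2$, $I=\{1\}$, $(x_1,x_2)=(t,q)$ and $P=(w_1w_2)^2$. This is level $2$ on $\mathbb P^1$, the first level above the interval. On the left only $s=0$ contributes. On the right we have
\[
w^2\phi^\infty_e(w)=-q^{-e}w\,\Omega\big[(t+q+(1-q)q^{-e})/w\big],
\]
and the terms $s=0,1,2$ give
\[
\frac{q^2t^4}{(q;q)_2(t;q)_2}=\frac{q^{-2}}{(q;q)_2(t;q)_2}-\frac{t+q-1+q^{-1}}{q(1-q)^2(1-t)}+\frac{t+q(1+t+t^2)}{(q;q)_2}.
\]
To check this, move the first term on the right to the left and multiply by $(q;q)_2(1-t)$. Both sides become $-(q^{-2}+q^{-1}t+t^2+qt^3)$. The argument of $\Omega$ depends on $e$, which is why descendants are needed.
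\end{Example}

\subsection{Beyond the boundary cases}\label{sec:beyond}

Let $V=x_1+\dots+x_n$ and $W=y_1+\dots+y_p$, where the $y_c$ are new variables. Let $\mathcal D$ be the ring of descendants with coefficients in $\mathbb Q(q)[x^{\pm1},y^{\pm1}]$. Put
\[
\cQ=V-\cS,\qquad \cX=\cS+q^{-1}\cQ-W,\qquad g(w)=w^l\prod_{c=1}^p(1-y_c/w),
\]
\[
S_{\vec d}=\sum_{i\in I}q^{d_i}x_i,\qquad S_{-\vec e}=V-\sum_{j\in J}q^{-e_j}x_j .
\]
For $f\in\mathcal D$ define
\[
A[f]=\sum_{\vec d}Q^{|\vec d|}A_{\vec d}\,f(S_{\vec d})\prod_{w\in\str x{\vec d}}g(w),\qquad
B[f]=\sum_{\vec e}Q^{|\vec e|}B_{\vec e}\,f(S_{-\vec e})\prod_{w\in\str x{-\vec e}}g(w).
\]
Write $f^{(s)}=f\big(\cS-(1-q)(w_1+\dots+w_s)\big)$. This means that $\psi^c\cS$ is replaced by $\psi^c\cS-(1-q^c)\sum_aw_a^c$, and $\det\cS$ by $q^s\det\cS$. Define
\begin{align}
\sK_0f&=\sum_{s\ge0}\frac{Q^s}{(q;q)_s}\Big(\frac{(-1)^{r+p}\det W}{\det\cS}\Big)^s\CT_s\Big(f^{(s)}\prod_{a=1}^sw_a^{l+r-p}\,\Omega[\cX^\vee w_a]\Big),\label{K0}\\
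\sK_\infty f&=\sum_{s\ge0}\frac{Q^s}{(q;q)_s}\Big(\frac{\det\cQ}{(-q)^k}\Big)^s\CT_s\Big(f^{(s)}\prod_{a=1}^sw_a^{l-k}\,\Omega[\cX/w_a]\Big).\label{Kinf}
\end{align}
We extend $A$, $B$, $\sK_0$ and $\sK_\infty$ to $\mathcal D[[Q]]$ linearly in $Q$. Both operators are the identity modulo $Q$, so they are invertible. Neither depends on the choice of $I$.

\begin{Corollary}\label{series}
For all $l\in\ZZ$ and $f\in\mathcal D[[Q]]$ we have $A[\sK_0f]=B[\sK_\infty f]$. The values $\sK_01$ and $\sK_\infty1$ are given by \eqref{K1}.
\end{Corollary}

\begin{proof}
We may take $f\in\mathcal D$. Put $S_0=\sum_{i\in I}x_i$. Summing geometric series gives
\[
S_{\vec d}=S_0-(1-q)\sum_{w\in\str x{\vec d}}w,\qquad S_{-\vec e}=S_0-(1-q)\sum_{w\in\str x{-\vec e}}w .
\]
Directly from the definitions,
\begin{align*}
g(w)\phi^0_{\vec d}(w)&=\frac{(-1)^{r+p}\det W}{\det\cS}\,w^{l+r-p}\,\Omega[\cX^\vee w]\,\Big|_{\cS=S_{\vec d}},\\
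g(w)\phi^\infty_{\vec e}(w)&=\frac{\det\cQ}{(-q)^k}\,w^{l-k}\,\Omega[\cX/w]\,\Big|_{\cS=S_{-\vec e}}.
\end{align*}
So Proposition \ref{key} for $P=f\big(S_0-(1-q)\sum_{a=1}^dw_a\big)\prod_{a=1}^dg(w_a)$ is the coefficient of $Q^d$ in the asserted identity.

The second statement follows from
\[
\CT_s\Big(\prod_aw_a^m\,\Omega[X/w_a]\Big)=\CT_s\Big(\prod_aw_a^{-m}\,\Omega[Xw_a]\Big)=H_{m,s}(X;q).
\]
The two constant terms agree by the substitution $w_a\mapsto w_{s+1-a}^{-1}$. For $m<0<s$ they vanish, as there is no monomial of total degree zero. For $m\ge0$ the first one is the raising operator formula
\[
\prod_{a<b}\frac{1-R_{ab}}{1-qR_{ab}}\,h_\mu=\sum_\lambda K_{\lambda\mu}(q)s_\lambda
\]
at $\mu=(m^s)$; see \cite[Ch.~III, \S2 and \S6]{Mac}.
\end{proof}

To invert the formulas explicitly when $p=0$, we use a symmetry that exchanges the two sides of the interval. Write
\[
A^l_{\vec d}=A_{\vec d}\prod_{w\in\str x{\vec d}}w^l,\qquad B^l_{\vec e}=B_{\vec e}\prod_{w\in\str x{-\vec e}}w^l,\qquad \delta=\prod_{i\in I}x_i,\qquad\delta'=\prod_{j\in J}x_j .
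\]
A bar denotes the automorphism $q\mapsto q^{-1}$, $x_i\mapsto x_i^{-1}$.

\begin{Lemma}\label{bar}
Let $l+l'=k-r$ and $|\vec d|=|\vec e|=d$. Put $\eta_d=\big((-1)^nq^{k+d}\delta/\delta'\big)^d$. Then
\[
\overline{A^{l'}_{\vec d}}=\eta_dA^l_{\vec d},\qquad\overline{B^{l'}_{\vec e}}=\eta_dB^l_{\vec e}.
\]
\end{Lemma}

\begin{proof}
Each of $A^l_{\vec d}$ and $B^l_{\vec e}$ is the product, over the $d$ elements $w$ of the corresponding set, of
\[
\frac{w^l}{\prod_{i\in I}(1-v_i/w)\prod_{j\in J}(1-qw/v_j)}.
\]
Here $(v_i,v_j)=(q^{d_i}x_i,x_j)$ for $A$, and $(v_i,v_j)=(x_i,q^{-e_j}x_j)$ for $B$. In both cases $\prod_Iv_i/\prod_Jv_j=q^d\delta/\delta'$. Now apply $1/(1-z^{-1})=-z/(1-z)$ to every factor.
\end{proof}

\section{$K$-theoretic $I$-functions with level structure}

\subsection{Definitions}\label{sec:def}

Let $G$ be a connected reductive group with Lie algebra $\mathfrak g$ and maximal torus $T_G$. Let $Z$ and $R$ be virtual representations of $G\times T$. For a cocharacter $\beta$ of $T_G$, let $\tau_\beta$ be the substitution $\chi\mapsto q^{\langle\chi,\beta\rangle}\chi$ on the characters of $T_G\times T$. Put
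\[
\Phi_\beta(G,Z,R)=\prod_{\chi\in\mathfrak g-Z}(q\chi^{-1};q)_{-\langle\chi,\beta\rangle}\prod_{\chi\in R}\gamma_{\langle\chi,\beta\rangle}(\chi).
\]
The products run over weights with multiplicity, and a negative multiplicity inverts the factor.

\begin{Definition}\label{def}
The $I$-function of $(G,Z,R)$ with descendant $f$ is
\[
\sum_\beta\mathbf Q^{\beta}\,\Phi_\beta(G,Z,R)\,\tau_\beta f,
\]
where the Novikov monomial $\mathbf Q^\beta$ records the pairings of $\beta$ with the characters of $G$.
\end{Definition}

For a GIT quotient $Z/\!/G$ of a vector space, this is the abelian/non-abelian formula for the quasimap $I$-function \cite{Wen}, with the weights read as Chern roots. The representation $R$ gives the level structure of \cite{RZ}. A descendant inserts a class built from the fiber of the universal bundle at $0\in\mathbb P^1$. A negative summand of $Z$ contributes the Euler class factor of the quantum Lefschetz formula, and for zero loci we take this twisted series as the definition. We use only these series, and no further facts about quasimap spaces. For the data \eqref{data} with $G_0$ trivial and $U=W=R_0=0$, they are \eqref{I} and \eqref{It}.

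Two elementary identities will be needed. From $(x;q)_{a+b}=(x;q)_a(q^ax;q)_b$ and $\gamma_{a+b}(x)=\gamma_a(x)\gamma_b(q^ax)$ we get
\begin{equation}\label{cocycle}
\Phi_{\beta+\beta'}=\Phi_\beta\cdot\tau_\beta\Phi_{\beta'}.
\end{equation}
Next, for $c\in\ZZ$ we have $(qx;q)_c(q/x;q)_{-c}=\gamma_c(-x)\frac{1-q^cx}{1-x}$. Multiply this over the pairs $i<j$, with $x=L_i/L_j$ and $c=d_i-d_j$, and use $\binom{d_i-d_j}2-d_j=\binom{d_i}2+\binom{d_j}2-d_id_j$. For $\vec d\in\ZZ^r$ with sum $d$, the result is (compare \cite{GY,KLY})
\begin{equation}\label{roots}
\gamma_d(L_1\cdots L_r)\prod_{i\ne j}(qL_i/L_j;q)_{d_i-d_j}=(-1)^{(r-1)d}\prod_{i<j}\frac{q^{d_i}L_i-q^{d_j}L_j}{L_i-L_j}\prod_{i=1}^r\gamma_{d_i}(L_i)^r .
\end{equation}

\subsection{Level correspondence in Grassmann duality}\label{sec:gr}

Take $p=0$ and $x_i=\Lambda_i$. The $T$-fixed points of $Gr(r,V)=Gr(k,V^*)$ are indexed by the subsets $I$. Restriction $i_I^*$ sends the $L_i$ to the $x_i$, $i\in I$, and the $\tilde L_j$ to the $x_j^{-1}$, $j\in J$. Since
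\[
\frac{(qx;q)_{d_i-d_j}}{(qx;q)_{d_i}}=\frac1{(q^{d_i-d_j+1}x;q)_{d_j}},
\]
we obtain, as in \cite{DW},
\begin{equation}\label{restr}
i_I^*\cI^l[f]=A[f],\qquad i_I^*\tI^l[f]=B[f].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By the localization theorem it suffices to work at each fixed point. Corollary \ref{series} and \eqref{restr} give $\cI^l[\sK_01]=\tI^l[\sK_\infty1]$. By \eqref{K1}, we have $\sK_01=1$ for $l>-r$ and $\sK_\infty1=1$ for $l<k$. In degree $d-s$ the descendants $\det\cS$ and $\det\cQ$ take the values $q^{d-s}\delta$ and $q^{s-d}\delta'$. Taking the coefficient of $Q^d$ yields the first item, \eqref{m1} and \eqref{m3}.

The levels $k+m$ and $-r-m$ have sum $k-r$, so Lemma \ref{bar} exchanges them. At $\cS=S_{\vec d}$ and at $\cS=S_{-\vec e}$, the bar sends $H_{m,s}(\cX^\vee;q)$ to $H_{m,s}(\cX;q^{-1})$, and $H_{m,s}(\cX;q)$ to $H_{m,s}(\cX^\vee;q^{-1})$. We have
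\[
\frac{\eta_{d-s}}{\eta_d}=(-1)^{ns}(\delta'/\delta)^sq^{s^2-2ds-ks},\qquad \frac1{(q^{-1};q^{-1})_s}=\frac{(-1)^sq^{s(s+1)/2}}{(q;q)_s}.
\]
Hence, at the fixed point,
\[
\overline{D_s(d)}\,\frac{\eta_{d-s}}{\eta_d}=(-1)^sq^{-\binom s2}C_s(d),\qquad
\overline{C_s(d)}\,\frac{\eta_{d-s}}{\eta_d}=(-1)^sq^{-\binom s2}D_s(d).
\]
Applying the bar to \eqref{m3} and dividing by $\eta_d$ therefore gives \eqref{m2}. In the same way \eqref{m1} gives \eqref{m4}. The non-equivariant limit is justified by Lemma \ref{regular} below.
\end{proof}

\begin{Remark}\label{finite}
The twist $\Gamma$ makes the coefficients scalar, because
\begin{equation}\label{twist}
\gamma_d(\det\cS)\,C_s(d)=\gamma_{d-s}(\det\cS)\frac{\gamma_s\big((-q)^{-k}\det V\big)}{(q;q)_s},\qquad
\gamma_d(\det\cS)\,D_s(d)=\gamma_{d-s}(\det\cS)\frac{\gamma_s\big((-1)^r\big)}{(q;q)_s}.
\end{equation}
Also $\cX=V+(1-q)q^{-1}\cQ$. By the branching rule \cite[Ch.~III, \S5]{Mac}, $H_{m,s}(\cX;q)$ is thus a linear combination of Hall--Littlewood polynomials $P_\lambda(\cQ;q)$ with $\lambda_1\le m$. In \eqref{It}, $\cQ$ is a sum of $k$ monomials. So \eqref{m1} can be collected into a finite sum
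\[
\Gamma\cI^{k+m}=\sum_{\lambda\subset(m^k)}c_\lambda(Q)\;\Gamma\tI^{k+m}\big[s_\lambda[\cQ]\big]
\]
with scalar power series $c_\lambda(Q)$. For $m>0$, Theorem \ref{sharp} shows that these series cannot all lie in $\mathcal E$.
\end{Remark}

\subsection{Optimality of the interval}\label{sec:sharp}

Let $\sigma$ be the shift $Q\mapsto qQ$. The degree of a rational function of $Q$ is the degree of its numerator minus that of its denominator. By a \emph{module} we mean a finite-dimensional $\FF(Q)$-vector space with a bijective $\sigma$-semilinear map, also written $\sigma$. We say that a module has \emph{slope} $\mu$ if there are a basis and a constant $C$ such that, for every $c\in\ZZ$, all entries of the matrix of $\sigma^c$ have degree at most $\mu c+C$.

A change of basis only changes $C$. Hence subquotients and finite direct sums of modules of slope $\mu$ have slope $\mu$. Slopes add under tensor products. A nonzero module has at most one slope. Indeed, if it has slopes $\mu$ and $\mu'$, then $\sigma^c\sigma^{-c}=1$ gives $0\le(\mu-\mu')c+2C$ for all $c\in\ZZ$.

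\begin{Lemma}\label{slope}
Let $\nu$ be an integer outside $[0,n]$. Put $\mu(\nu)=-1/\nu$ if $\nu>n$, and $\mu(\nu)=1/(n-\nu)$ if $\nu<0$. Let $b\in\FF^*$, and let $t_1,\dots,t_n$ be Laurent monomials in the $\Lambda_i$, one of them equal to $1$. Then
\[
\varphi(Q)=\sum_{d\ge0}\frac{(bQ)^d\,q^{\nu\binom d2}}{\prod_{j=1}^n(qt_j;q)_d}
\]
lies in a module of slope $\mu(\nu)$ contained in $\FF((Q))$.
\end{Lemma}

\begin{proof}
Comparing consecutive coefficients shows that $\varphi$ is killed by the operator
\[
\prod_{j=1}^n(1-t_j\sigma)-bQ\sigma^\nu=\sum_{c=c_0}^{c_1}R_c(Q)\sigma^c ,
\]
where $(c_0,c_1)$ is $(0,\nu)$ or $(\nu,n)$. With $\mu=\mu(\nu)$, the number $\deg R_c+\mu c$ attains its maximum at both $c_0$ and $c_1$.

The module generated by $\varphi$ is a quotient of the module generated by one element $e$ subject to this one relation. The latter has the basis $e_c=\sigma^ce$, $c_0\le c<c_1$. Put
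\[
\Big\|\sum_cb_ce_c\Big\|=\max_c\,(\deg b_c+\mu c).
\]
Solving the relation for $e_{c_1}$ gives $\|e_{c_1}\|\le\mu c_1$. Solving its image under $\sigma^{-1}$ for $e_{c_0-1}$ gives $\|e_{c_0-1}\|\le\mu(c_0-1)$. Therefore $\|\sigma^{\pm1}v\|\le\|v\|\pm\mu$ for all $v$. By iteration the module has slope $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose $-r\le l\le k$. By Theorem \ref{main} and \eqref{twist}, we have $\Gamma\cI^l=h\,\Gamma\tI^l$ with $h=1$ or $h=(cQ;q)_\infty^{\pm1}$. This series has constant term $1$, so the intersection is nonzero.

Now suppose that $\nu=l+r$ lies outside $[0,n]$, and put $\mu=\mu(\nu)$. By \eqref{roots},
\[
i_I^*\Gamma\cI^l[f]=\sum_{\vec d\in\NN^I}f(S_{\vec d})\prod_{\substack{i,j\in I\\ i<j}}\frac{q^{d_i}x_i-q^{d_j}x_j}{x_i-x_j}\ \prod_{i\in I}\frac{\big((-1)^{r-1}Q\big)^{d_i}\gamma_{d_i}(x_i)^\nu}{\prod_{j=1}^n(qx_{ij};q)_{d_i}}.
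\]
The factor before the last product is a Laurent polynomial in the $q^{d_i}$. So the series is a finite $\FF$-linear combination of products of $r$ series of the kind in Lemma \ref{slope}. It therefore lies in a quotient of a direct sum of $r$-fold tensor products, which is a module of slope $r\mu$.

The same computation applies to \eqref{It}, since $\gamma_d(\delta)=(\det V)^d\gamma_d\big(\prod_{j\in J}x_j^{-1}\big)$. There are now $k$ factors, and $\nu$ is replaced by $k-l=n-\nu$. As $\mu(n-\nu)=-\mu$, the series $i_I^*\Gamma\tI^l[f]$ lies in a module of slope $-k\mu$.

If $\sigma h/h\in\FF(Q)$, then $\FF(Q)h$ is a module whose slope is the integer $\deg(\sigma h/h)$. Thus every element of $\mathcal M$ lies in a finite sum of modules with slopes in $r\mu+\ZZ$. Likewise every element of $\widetilde{\mathcal M}$ lies in a finite sum of modules with slopes in $-k\mu+\ZZ$.

If two such sums had a nonzero intersection, it would contain a simple module. By the Jordan--H\"older theorem, that simple module would be a subquotient of one summand on each side. Uniqueness of its slope would give $n\mu=r\mu+k\mu\in\ZZ$. This is impossible, because $0<|n\mu|<1$.
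\end{proof}

\subsection{Seiberg duality for a general target}\label{sec:gen}

Return to the data \eqref{data}. In both $I$-functions, group the terms according to the component $\beta_0$ of $\beta$ in the maximal torus of $G_0$. On each side the terms over $\beta_0$ have the common factor $\mathbf Q^{\beta_0}\Phi_{\beta_0}(G_0,U,R_0)$. Removing it leaves series $\cI_{\beta_0}[f]$ and $\tI_{\beta_0}[f]$ of the form
\[
\sum_{\beta\mapsto\beta_0}Q^{\langle\det\cS,\beta\rangle}\,\Phi'_\beta\,\tau_\beta f .
\]
Here $\Phi'_\beta$ is the product of the remaining factors of $\Phi_\beta$. On the dual side $\det\cS$ means $\det V/\det\cQ$. We prove Theorem \ref{general} for each $\beta_0$ separately. In particular, the identity holds before any stability condition for $G_0$ is imposed.

\begin{proof}[Proof of Theorem \ref{general}]
The operators $\sK_0$ and $\sK_\infty$ are linear over $R(G_0\times T)$, and $\tau_\beta$ acts on this ring through $\beta_0$. So it suffices to treat $f\in\mathcal D$. The two series then depend only on the weights $x_j$ of $V$, the weights $y_c$ of $W$, and the integers $a_j=\langle x_j,\beta_0\rangle$ and $b_c=\langle y_c,\beta_0\rangle$.

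We first regard $x$ and $y$ as independent coordinates on a torus $\mathbb T$, and restrict to the fixed point $I$ of $Gr(r,V)$. There the weights of $\cS$ are the $x_i$, $i\in I$, and those of $\cQ$ are the $x_j$, $j\in J$.

Suppose $\beta_0=0$. Compared with \eqref{restr}, the summand $\Hom(W,\cS)$ of $Z$ and the summand $-\Hom(W,\cQ)$ of $\tilde Z$ contribute respectively
\[
\prod_{c}\prod_{i\in I}\frac1{(qy_c/x_i;q)_{-d_i}}=\prod_c\prod_{w\in\str x{\vec d}}(1-y_c/w),\qquad
\prod_c\prod_{j\in J}(qy_c/x_j;q)_{e_j}=\prod_c\prod_{w\in\str x{-\vec e}}(1-y_c/w).
\]
So the two restrictions are $A[f]$ and $B[f]$.

Now let $\beta_0$ be arbitrary. Write the degrees of the weights of $\cS$ as $a_i+d_i$, and those of $\cQ$ as $a_j-e_j$. The restricted terms contain the factors $1/(q;q)_{d_i}$, respectively $1/(q;q)_{e_j}$, and no factor has a pole. So they vanish unless $\vec d\ge0$, respectively $\vec e\ge0$.

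On each side let $\beta_I$ be the cocharacter with $\vec d=0$, respectively $\vec e=0$. After restriction, $\tau_{\beta_I}$ becomes on both sides the substitution
\[
\tau:\quad x_j\mapsto q^{a_j}x_j,\qquad y_c\mapsto q^{b_c}y_c .
\]
The factor $i_I^*\Phi'_{\beta_I}$ is also the same on both sides. Indeed $V=\cS+\cQ$ at the fixed point. So there $R=\tilde R$, and
\[
Z-\mathfrak g=\tilde Z-\tilde{\mathfrak g}=U-\mathfrak g_0+\Hom(W,\cS)+\Hom(\cS,\cQ).
\]
Put $\kappa_I=Q^{\sum_{i\in I}a_i}\,i_I^*\Phi'_{\beta_I}$. By \eqref{cocycle} and the case $\beta_0=0$,
\[
i_I^*\cI_{\beta_0}[f]=\kappa_I\,\tau(A[f]),\qquad i_I^*\tI_{\beta_0}[f]=\kappa_I\,\tau(B[f]).
\]
Corollary \ref{series} and the localization theorem now give
\begin{equation}\label{relative}
\cI_{\beta_0}[\sK_0f]=\tI_{\beta_0}[\sK_\infty f].
\end{equation}
By the following Lemma \ref{regular}, we may specialize $x$ and $y$ in \eqref{relative} to the actual weights of $V$ and $W$, even when these are not distinct. Multiplying by the common factor and summing over $\beta_0$ proves the theorem.
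\end{proof}

\begin{Lemma}\label{regular}
Let $\mathcal A$ be obtained from $K_{\mathbb T}(Gr(r,V))\otimes\mathbb Q(q)$ by inverting the elements $1-q^c\chi$, where $c\ne0$ and $\chi$ is a character of $\mathbb T$. For $f\in\mathcal D$, the coefficients of $\cI_{\beta_0}[f]$ and $\tI_{\beta_0}[f]$ lie in $\mathcal A$. Consequently \eqref{relative} and the identities of Theorem \ref{main} can be pulled back along any homomorphism from a torus to $\mathbb T$, including the trivial one.
\end{Lemma}

\begin{proof}
The ring $K_{\mathbb T}(Gr(r,V))$ is free over $R(\mathbb T)$, so $\mathcal A$ embeds in the localized ring. The coefficient of $Q^d$ in $\cI_{\beta_0}[f]$ is the sum of the terms in which the degrees of $L_1,\dots,L_r$ are at least $\min_ja_j$ and add up to $d$. This sum is finite and symmetric in the $L_i$. Multiply it by
\[
\Delta=\prod_{i=1}^r\Big(\prod_{j=1}^n(qL_i/x_j;q)_M\prod_{c=1}^p(qy_c/L_i;q)_M\Big),\qquad M\gg0 .
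\]
By \eqref{roots}, the result is an antisymmetric Laurent polynomial divided by the Vandermonde determinant. It is therefore a symmetric Laurent polynomial, and defines an element of $\mathcal A$.

The determinant of multiplication by $\Delta$ on the free module $\mathcal A$ is $\prod_Ii_I^*\Delta$. This is a product of inverted elements, so $\Delta$ is a unit. The claim for $\cI_{\beta_0}[f]$ follows. The claim for the dual series follows from it, since \eqref{relative} gives
\[
\tI_{\beta_0}[f]=\cI_{\beta_0}[\sK_0\sK_\infty^{-1}f].
\]
All the identities therefore hold in $\mathcal A$. A homomorphism of tori sends each inverted element to an element of the same form, so they can be pulled back.
\end{proof}

\end{document}
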